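\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm,hyperref}

\newtheorem{mthm}{Theorem}
\newtheorem{mlem}{Lemma}
\newtheorem{mrem}{Remark}
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}

\title{A local representation formula and interior regularity for the fully fractional heat equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen, Guo and Li proved that nonnegative solutions of
$$(\partial_t-\Delta)^s u=f$$
satisfy interior H\"older and Schauder estimates with only local norms on the right-hand side. We give a short, self-contained proof of their theorem, including all endpoint cases. Truncating the fundamental solution gives an identity $u=E*f+P*u$, where $E$ has compact support and $P$ is smooth. Outside a fixed cylinder, every derivative of $P$ is dominated by a single time translate of $P$, so the identity itself controls the far values of $u$. No Liouville theorem, extension problem or earlier regularity estimate is used. The same identity gives their a priori bounds for nonlinear equations without a blow-up argument.
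\end{abstract}

\textbf{Mathematics subject classification (2020):} 35R11; 35B65; 35B45.

\medskip
\textbf{Keywords:} master equations, interior regularity, truncated fundamental solution, a priori estimates

\section{Introduction}

This paper concerns nonnegative solutions of the master equation
\begin{equation}\label{eq}
(\partial_t-\Delta)^s u(x,t)=f(x,t),\qquad (x,t)\in\R^n\times\R,
\end{equation}
where $n\ge1$ and $0<s<1$. Our purpose is to give a simple proof of the interior estimates of Chen, Guo and Li \cite[Theorems 1 and 2]{CGL}. We then apply the argument to nonlinear equations.

Write $z=(x,t)$, $\zeta=(y,\tau)$ and $H=\partial_t-\Delta$. For $t>0$ and $a>0$ set
$$
W=(4\pi t)^{-n/2}e^{-|x|^2/4t},\qquad
G_a=\frac{t^{a-1}}{\Gamma(a)}\,W,\qquad
K=\frac{s\,t^{-1-s}}{\Gamma(1-s)}\,W,
$$
and extend these functions by zero to $t\le0$. They are smooth away from the origin. The operator in \eqref{eq} is
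\begin{equation}\label{op}
H^su(z)=\int_0^\infty\!\!\int_{\R^n}\big(u(z)-u(z-\zeta)\big)K(\zeta)\,dy\,d\tau,
\end{equation}
and $G=G_s$ is its fundamental solution. The operator goes back to Riesz \cite{R} and appears in the theory of continuous-time random walks; see \cite{ST}.

A measurable function $u$ on $\R^n\times\R$ is a \emph{classical solution} in an open set $\Omega$ if $u\in C^{2s+\epsilon,s+\epsilon}_{x,t,\rm loc}(\Omega)$ for some $\epsilon>0$, and \eqref{op} converges to $f(z)$ at every $z\in\Omega$. The solutions considered in \cite{CGL} are of this kind, with $\Omega=\R^n\times\R$.

\subsection*{The regularity estimates}

Let $Q_r=B_r(0)\times(-r^2,r^2)$. Interior estimates for master equations were obtained by Caffarelli and Silvestre \cite{CS} and by Stinga and Torrea \cite{ST}. They involve the supremum of $|u|$ over all of space and all past times, which is not controlled when one rescales a solution on an unbounded domain. Chen, Guo and Li \cite{CGL} showed that $\|u\|_{L^\infty(Q_2)}$ suffices for entire solutions with $u\ge0$ and $f\ge0$. They derive a global integral representation from a Liouville theorem, compare derivatives of $G$ with $2^n$ spatial translates of $G$, and estimate the potential of $f$ case by case.

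Two other proofs have since appeared. Guo, Shen and Xie \cite{GSX} recover the estimates from a pointwise Schauder theory. They start from the same global representation and add a translation in time to the $2^n$ translations in space. Guo, Ouyang and Xie \cite[Proposition 1.3]{GOX} cut off $u$, bound the exterior contribution by testing at later times, mollify, and then apply the interior estimates of \cite[Theorem 1.20]{ST}. Their result is stated for non-endpoint exponents. It covers distributional solutions, requires the equation only locally, and allows $f$ to change sign.

In Theorems \ref{T1}--\ref{T4} we assume the following.
\begin{itemize}
\item[(A)] $u\ge0$ in $\R^n\times\R$, $u$ is a classical solution of \eqref{eq} in $Q_2$, and $u$ and $f$ are bounded in $Q_2$.
\end{itemize}
The norms below are recalled in Section 2.1.

\begin{mthm}[H\"older estimates]\label{T1}
Assume {\rm(A)} and put $M=\|f\|_{L^\infty(Q_2)}+\|u\|_{L^1(Q_2)}$. Then, with $C=C(n,s)$,
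\begin{align*}
\|u\|_{C^{2s,s}_{x,t}(Q_1)}&\le CM&&\text{if } s\ne1/2,\\
\|u\|_{C^{\log L,s}_{x,t}(Q_1)}&\le CM&&\text{if } s=1/2.
\end{align*}
\end{mthm}

\begin{mthm}[Schauder estimates]\label{T2}
Assume {\rm(A)} and $f\in C^{\alpha,\alpha/2}_{x,t}(Q_2)$ with $0<\alpha<1$. Put $M=\|f\|_{C^{\alpha,\alpha/2}_{x,t}(Q_2)}+\|u\|_{L^1(Q_2)}$. Then, with $C=C(n,s,\alpha)$,
\begin{align*}
\|u\|_{C^{2s+\alpha,s+\alpha/2}_{x,t}(Q_1)}&\le CM&&\text{if } 2s+\alpha\notin\{1,2\},\\
\|u\|_{C^{\log L,s+\alpha/2}_{x,t}(Q_1)}&\le CM&&\text{if } 2s+\alpha=1,\\
\|u\|_{C^{1+\log L,\log L}_{x,t}(Q_1)}&\le CM&&\text{if } 2s+\alpha=2.
\end{align*}
\end{mthm}

Since $\|u\|_{L^1(Q_2)}\le|Q_2|\,\|u\|_{L^\infty(Q_2)}$, these contain Theorems 1 and 2 of \cite{CGL}.

The proof starts from a local representation formula. Fix $\chi\in C_c^\infty(Q_{1/2})$ with $0\le\chi\le1$ and $\chi=1$ near the origin, and set
$$E=\chi G.$$
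Thus $E$ is nonnegative, integrable and supported in $Q_{1/2}$. All convolutions are taken in $\R^{n+1}$.

\begin{mthm}\label{T3}
There is a function $P\in C^\infty(\R^{n+1})$, depending only on $n$, $s$ and $\chi$, with
\begin{equation}\label{P}
P=0\ \text{ for } t\le0,\qquad P=K*E\ge0\ \text{ outside } Q_{1/2},
\end{equation}
such that under {\rm(A)}
\begin{equation}\label{rep}
u=E*f+P*u\quad\text{in } Q_{3/2}.
\end{equation}
Both integrals converge absolutely.
\end{mthm}

We write $w=E*f$ and $v=P*u$, and treat the two parts separately. Throughout, $D$ denotes a derivative $\partial_x^\beta\partial_t^k$, possibly the identity. Its \emph{order} is $|\beta|+2k$.

\begin{mthm}\label{T4}
Under {\rm(A)}, $v$ is smooth in $Q_1$, and for every $D$
$$\|Dv\|_{L^\infty(Q_1)}\le C(n,s,D)\big(\|u\|_{L^1(Q_2)}+\|f\|_{L^1(Q_2)}\big).$$
\end{mthm}

\subsection*{Ideas involved in the proof}

To prove Theorem \ref{T4} we must bound $|DP|*u$, although we have no upper bound for $u$ far away. One translation in time is enough for this. Let $e=(0,1)\in\R^n\times\R$.

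\begin{mlem}\label{L1}
For every $D$ there is $C=C(n,s,D)$ such that
$$|DK(z)|\le C\,K(z+e)\qquad\text{for all } z\notin Q_{1/2}.$$
\end{mlem}

By \eqref{P}, the kernel $P$ inherits this inequality. As $u\ge0$, it follows that $|Dv(z)|$ is bounded by $|v(z+e)|$ and a local norm of $u$. But $v=u-E*f$ is already controlled by local data. So \eqref{rep} both reduces the problem to two convolutions and bounds the tail of $u$.

The remaining part $w$ is a convolution with a compactly supported kernel. One dyadic decomposition handles space, time and all exponents together. In the next statement, $\|\cdot\|_\gamma$ is the norm on $Q_1$ defined in Section 2.1, and $C^{0,0}_{x,t}$ means $L^\infty$.

\begin{mthm}\label{T5}
For $0\le\alpha<1$ and $f\in C^{\alpha,\alpha/2}_{x,t}(Q_2)$,
$$\|E*f\|_{2s+\alpha}\le C(n,s,\alpha)\,\|f\|_{C^{\alpha,\alpha/2}_{x,t}(Q_2)}.$$
\end{mthm}

Several of the ingredients have earlier sources. Truncating a fundamental solution is the classical way to prove hypoellipticity \cite[Section 4.4]{Ho}. Formally $P=H^s(G-E)$, so $P$ is a parabolic analogue of Silvestre's mean value kernel for $(-\Delta)^s$ \cite[Section 2]{Si}. Dominating derivatives of the kernel by its translates is the idea of \cite{CGL}. Later times are used in \cite{GSX,GOX}, and a cutoff of $u$ in \cite{GOX}. Bounding the tail of a nonnegative solution through the equation is familiar from nonlocal Harnack inequalities \cite{DKP}, and the dyadic summation is a standard Littlewood--Paley argument.

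Our contribution is to combine \eqref{rep} with a single time shift. This removes the global representation and the spatial translations of \cite{CGL,GSX}, as well as the separate testing step and the appeal to \cite{ST} in \cite{GOX}. Apart from basic facts about the heat kernel and convolution of distributions, the proofs of Theorems \ref{T1} and \ref{T2} use only the Sobolev embedding theorem.

\subsection*{Applications to a priori estimates}

In \cite{CGL}, a priori bounds for nonlinear equations are obtained by blow-up, a convergence theorem for $H^s$, and a nonexistence theorem. Formula \eqref{rep} gives them directly.

\begin{mthm}\label{T6}
Let $1<p<\frac{n+2}{n+2-2s}$ and $c_0,C_0>0$. Let $u\ge0$ be a classical solution of \eqref{eq} in $\R^n\times\R$ with $f\ge c_0u^p-C_0$.
\begin{itemize}
\item[\rm(i)] If $f\le C_0(1+u^p)$, then $u\le C$ in $\R^n\times\R$.
\item[\rm(ii)] If $s>\frac12$, $0<q<\frac{n+2}{n+3-2s}$ and $f\le C_0(1+u^p+|\nabla_xu|^q)$, then $u+|\nabla_xu|\le C$ in $\R^n\times\R$.
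\end{itemize}
The constant $C$ depends only on $n,s,p,q,c_0,C_0$.
\end{mthm}

\begin{mrem}\rm
Theorems 7 and 8 of \cite{CGL} concern $f=N(x,u)$ and $f=b(x)|\nabla_xu|^q+N(x,u)$, for the same range of $p$. There $b\ge0$ is bounded, $0\le N(x,r)\le C_0(1+r^p)$, and $N(x,r)/r^p$ tends as $r\to\infty$ to a function of $x$ with positive infimum. We read this limit as uniform in $x$, which is how it is used in \cite{CGL}. Then $N(x,r)\ge c_0r^p-C_0$ after enlarging $C_0$. They also assume $q<\frac{2sp}{2s+p-1}$. For $s>\frac12$ this bound increases with $p$, and it equals $\frac{n+2}{n+3-2s}$ at $p=\frac{n+2}{n+2-2s}$. Hence Theorem \ref{T6} contains both results. For the model equation $H^su=u^p$, a larger range of $p$ is treated in \cite{GOX}.
\end{mrem}

\subsection*{The organization of this paper}

Section 2 fixes the norms and proves Theorem \ref{T3}. Section 3 proves Lemma \ref{L1} and Theorem \ref{T4}. Section 4 proves Theorem \ref{T5} and deduces Theorems \ref{T1} and \ref{T2}. Section 5 contains the proof of Theorem \ref{T6}, which is not needed for the regularity estimates.

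\section{Preliminaries}

\subsection{Parabolic H\"older spaces}

For $\theta,r>0$ put
$$
\omega_\theta(r)=\begin{cases} r^\theta,&\theta<1,\\ r\,|\log\min\{r,1/2\}|,&\theta=1,\\ r,&\theta>1.\end{cases}
$$
For $0<\gamma<3$, let $\|g\|_\gamma$ be the least $A$ such that, for every $D$ of order $d<\gamma$, we have $|Dg|\le A$ and
\begin{align*}
|Dg(x,t)-Dg(x',t)|&\le A\,\omega_{\gamma-d}(|x-x'|),\\
|Dg(x,t)-Dg(x,t')|&\le A\,\omega_{(\gamma-d)/2}(|t-t'|)
\end{align*}
throughout $Q_1$. For $\gamma\notin\{1,2\}$ this is a norm for the usual space $C^{\gamma,\gamma/2}_{x,t}(Q_1)$. For $\gamma=1$ it is the norm of $C^{\log L,1/2}_{x,t}(Q_1)$: the function is log-Lipschitz in $x$ and $\frac12$-H\"older in $t$. For $\gamma=2$ it dominates the norm of $C^{1+\log L,\log L}_{x,t}(Q_1)$, in which $\nabla_xg$ is log-Lipschitz in $x$ and $g$ is log-Lipschitz in $t$.

Thus all five estimates in Theorems \ref{T1} and \ref{T2} follow from
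\begin{equation}\label{goal}
\|u\|_{2s+\alpha}\le C\big(\|f\|_{C^{\alpha,\alpha/2}_{x,t}(Q_2)}+\|u\|_{L^1(Q_2)}\big),\qquad 0\le\alpha<1.
\end{equation}

\subsection{Local integral representation of solutions}

Let $\kappa$ be the distribution $HG_{1-s}$. Since $HW=0$ away from the origin, we have $\kappa=-K$ there. We first record the standard fact that $H^s$ is convolution with $\kappa$.

\begin{lemma}\label{L21}
If $g\in C^{2s+\epsilon,s+\epsilon}_{x,t}(\R^{n+1})$ has compact support, then $H^sg$ is bounded and continuous, and $H^sg=\kappa*g$ as distributions.
\end{lemma}

\begin{proof}
We may assume $s+\epsilon<1$. As $K$ is even in $y$, the difference in \eqref{op} can be replaced by
$$g(x,t)-\tfrac12g(x-y,t-\tau)-\tfrac12g(x+y,t-\tau).$$
This is bounded by $C\min\{1,|y|^{2s+\epsilon}+\tau^{s+\epsilon}\}$, which is integrable against $K$. So $H^sg$ is bounded and continuous, and Fubini's theorem gives
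\begin{equation}\label{comm}
\varphi*H^sg=(H^s\varphi)*g\qquad\text{for }\varphi\in C_c^\infty(\R^{n+1}).
\end{equation}
It therefore suffices to show that $H^s\varphi=\kappa*\varphi$. Fix $z$ and let $h(\tau)=\int W(\zeta)\varphi(z-\zeta)\,dy$. Then $h(0+)=\varphi(z)$ and $h'(\tau)=-\int W(\zeta)(H\varphi)(z-\zeta)\,dy$. Integrating by parts,
$$
H^s\varphi(z)=\frac{s}{\Gamma(1-s)}\int_0^\infty\frac{h(0+)-h(\tau)}{\tau^{1+s}}\,d\tau
=-\int_0^\infty\frac{h'(\tau)\,\tau^{-s}}{\Gamma(1-s)}\,d\tau=(G_{1-s}*H\varphi)(z).\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
\emph{The kernel.} The function $G-E=(1-\chi)G$ is smooth and vanishes for $t\le0$. All its derivatives are bounded, because each $DG$ is parabolically homogeneous of negative degree. Also $G_{1-s}$ is integrable on every set $\{t<T\}$. Hence
$$P:=H\big(G_{1-s}*(G-E)\big)$$
is smooth and vanishes for $t\le0$. The semigroup property of $W$ and the Beta integral give
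$$
(G_{1-s}*G)(x,t)=W(x,t)\int_0^t\frac{(t-\tau)^{-s}\tau^{s-1}}{\Gamma(1-s)\Gamma(s)}\,d\tau=W(x,t).
$$
Applying $H$ and using $HW=\delta$, we obtain
\begin{equation}\label{par}
\kappa*E=\delta-P.
\end{equation}
Outside the support of $E$, which contains the origin, this reads $P=K*E$. This proves \eqref{P}.

\emph{The identity.} Fix $z\in Q_{3/2}$. The compact set $S=z-\overline{Q_{1/2}}$ lies in $Q_2$. Choose $\eta\in C_c^\infty(Q_2)$ with $0\le\eta\le1$ and $\eta=1$ near $S$. Put $u_1=\eta u$ and $u_2=u-u_1\ge0$. By \eqref{op},
\begin{equation}\label{split}
f=H^su_1-K*u_2\quad\text{on } S.
\end{equation}
In particular $K*u_2$ is bounded on $S$. Since $E$ and $u_1$ have compact support, Lemma \ref{L21} and \eqref{par} give
$$E*H^su_1=(E*\kappa)*u_1=u_1-P*u_1.$$
This holds at every point, as both sides are continuous. Next, $u_2(z-\zeta)=0$ for $\zeta\in Q_{1/2}$. Thus Tonelli's theorem and \eqref{P} give
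$$\big(E*(K*u_2)\big)(z)=\big((K*E)*u_2\big)(z)=(P*u_2)(z),$$
where the last integral is finite and has a nonnegative integrand. Convolving \eqref{split} with $E$ at the point $z$, we get $(E*f)(z)=u(z)-(P*u)(z)$.
\end{proof}

\section{Estimates of the smooth part $v$}

\begin{proof}[Proof of Lemma \ref{L1}]
Let $z=(x,t)\notin Q_{1/2}$. We may assume $t>0$, since otherwise $DK(z)=0$. Put $\rho=\frac{|x|^2}{t(t+1)}$. From the formula for $K$,
$$K(z)=(1+1/t)^{n/2+1+s}\,e^{-\rho/4}\,K(z+e).$$
By induction, $DK/K$ is a polynomial in $x/t$ and $1/t$. Either $t\ge\frac14$, or else $t<\frac14$ and $|x|\ge\frac12$, in which case $\rho\ge\frac1{5t}$. In both cases
$$1/t\le4+5\rho,\qquad |x/t|^2=\rho(1+1/t)\le5\rho(1+\rho).$$
Hence $|DK(z)|\le C(1+\rho)^me^{-\rho/4}K(z+e)$ for some $m$, and $(1+\rho)^me^{-\rho/4}$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Let $\widetilde P=P\,\mathbf 1_{Q_1^c}$, which is nonnegative by \eqref{P}. We claim that
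\begin{equation}\label{dom}
|DP(\zeta)|\le C\,\mathbf 1_{Q_1}(\zeta)+C\,\widetilde P(\zeta+e)\qquad\text{for all }\zeta=(y,\tau).
\end{equation}
This is clear if $\zeta\in Q_1$ or $\tau\le0$. Otherwise $\zeta+e\notin Q_1$, and $\zeta-\zeta'\notin Q_{1/2}$ for all $\zeta'\in Q_{1/2}$. Then \eqref{P} and Lemma \ref{L1} give
$$|DP(\zeta)|\le(|DK|*E)(\zeta)\le C(K*E)(\zeta+e)=C\widetilde P(\zeta+e).$$

Now let $z\in Q_1$. Both $z-Q_1$ and $z+e-Q_1$ lie in $Q_2$, and $z+e\in Q_{3/2}$. We multiply \eqref{dom} by $u(z-\zeta)\ge0$ and integrate. Since $P-\widetilde P$ is bounded and vanishes outside $Q_1$,
$$
(|DP|*u)(z)\le C\|u\|_{L^1(Q_2)}+C(\widetilde P*u)(z+e)\le C\|u\|_{L^1(Q_2)}+C|v(z+e)|.
$$
By \eqref{rep}, $v=u-E*f$ in $Q_{3/2}$. Integrating over $z\in Q_1$ therefore gives
$$\big\|\,|DP|*u\,\big\|_{L^1(Q_1)}\le C\big(\|u\|_{L^1(Q_2)}+\|f\|_{L^1(Q_2)}\big).$$
This holds for every $D$, including the identity. By Fubini's theorem, $(DP)*u$ is the weak derivative $Dv$ in $Q_1$. So $v$ satisfies the same bound in every space $W^{k,1}(Q_1)$. Since $v=u-E*f$ is continuous, the embedding $W^{k+n+2,1}(Q_1)\subset C^k(\overline{Q_1})$ completes the proof.
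\end{proof}

\section{Estimates of the potential part $w$}

\begin{proof}[Proof of Theorem \ref{T5}]
Let $\gamma=2s+\alpha$ and $A=\|f\|_{C^{\alpha,\alpha/2}_{x,t}(Q_2)}$. For a kernel $\Phi$ and an integer $j$, write $\Phi_j(x,t)=2^{j(n+2)}\Phi(2^jx,4^jt)$. Take
$$\Phi(x,t)=\big(\chi(x,t)-\chi(2x,4t)\big)G(x,t)\in C_c^\infty(Q_{1/2}).$$
Since $G(2x,4t)=2^{2s-n-2}G(x,t)$, a telescoping sum gives
\begin{equation}\label{dyad}
E=\sum_{j\ge0}2^{-2sj}\,\Phi_j\qquad\text{in } L^1.
\end{equation}
The kernel $\Psi=\Phi-\Phi_{-1}\in C_c^\infty(Q_1)$ has integral zero, and \eqref{dyad} implies
$$(1-2^{-2s})E=\Phi+\sum_{j\ge1}2^{-2sj}\,\Psi_j.$$
Hence $(1-2^{-2s})w=\sum_{j\ge0}w_j$ in $Q_1$, where $w_0=\Phi*f$ and $w_j=2^{-2sj}\Psi_j*f$ for $j\ge1$.

For every $D$ of order $d$ we have
\begin{equation}\label{wj}
\|Dw_j\|_{L^\infty(Q_1)}\le CA\,2^{j(d-\gamma)}.
\end{equation}
This is clear for $j=0$. For $j\ge1$, the kernel $D(\Psi_j)$ has integral zero, support in $Q_{2^{-j}}$ and $L^1$ norm $C2^{jd}$. So \eqref{wj} follows from
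$$Dw_j(z)=2^{-2sj}\int D(\Psi_j)(\zeta)\big(f(z-\zeta)-f(z)\big)\,d\zeta.$$

Now let $d<\gamma$. By \eqref{wj}, the series $\sum_jDw_j$ converges uniformly in $Q_1$, and $|Dw|\le CA$. Take $z,z'\in Q_1$ that differ only in space or only in time, and put $r=|z-z'|\le2$. Set $(b,\theta)=(2,\gamma-d)$ in the first case and $(b,\theta)=(4,(\gamma-d)/2)$ in the second. Applying \eqref{wj} to $Dw_j$ and to its derivative along the segment from $z$ to $z'$, we get
$$
|Dw(z)-Dw(z')|\le CA\sum_{j\ge0}b^{-j\theta}\min\{1,b^jr\}
\le CA\Big(r^\theta+r\sum_{j\ge0:\ b^jr<1}b^{j(1-\theta)}\Big)\le CA\,\omega_\theta(r).
$$
Thus $\|w\|_\gamma\le CA$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{T1} and \ref{T2}]
By Theorem \ref{T3}, $u=v+w$ in $Q_1$. Since $Q_1$ is convex, Theorem \ref{T4} bounds $\|v\|_{2s+\alpha}$ by the right-hand side of \eqref{goal}. Theorem \ref{T5} does the same for $w$. This proves \eqref{goal}.
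\end{proof}

\section{A priori estimates of solutions}

The argument combines the test function method \cite{MP}, the convexity inequality of \cite{CC}, and a bootstrap from $L^1$ of the type described in \cite{QS}.

\begin{proof}[Proof of Theorem \ref{T6}]
We prove (ii). For (i), omit all terms containing a gradient. We may assume $q\ge1$, because $\frac{n+2}{n+3-2s}>1$. Note that $f$ is locally bounded.

\emph{Step 1: an integral bound.} Fix $\phi\in C_c^\infty(Q_3)$ with $0\le\phi\le1$ and $\phi=1$ on $Q_2$, and an integer $m\ge p/(p-1)$. By convexity and \eqref{op},
$$H^s(\phi^m)\le m\phi^{m-1}H^s\phi\le C\phi^{m-1}.$$
Given $z$, choose $\eta\in C_c^\infty(\R^{n+1})$ with $0\le\eta\le1$ and $\eta=1$ on $z-Q_3$. Then $f\le H^s(\eta u)$ on $z-Q_3$. By \eqref{comm}, Young's inequality and $(m-1)p\ge m$, we have at the point $z$
$$
\phi^m*f\le H^s(\phi^m)*(\eta u)\le C\phi^{m-1}*u\le\frac{c_0}2\,\phi^m*u^p+C\le\frac12\,\phi^m*(f+C_0)+C.
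$$
So $\phi^m*(f+C_0)\le C$. As $f+C_0\ge c_0u^p\ge0$, it follows that
\begin{equation}\label{L1bd}
\int_{z+Q_2}\big(|f|+u\big)\le C\qquad\text{for every } z\in\R^{n+1}.
\end{equation}

\emph{Step 2: a uniform bound.} By \eqref{dyad} and scaling, $E\in L^\sigma$ for $1\le\sigma<\frac{n+2}{n+2-2s}$, and $\nabla_xE\in L^\sigma$ for $1\le\sigma<\frac{n+2}{n+3-2s}$. Hence the compactly supported function
$$\Lambda=E^p+|\nabla_xE|^q$$
belongs to $L^{k/(k-1)}$ for some integer $k\ge2$. Applying Theorems \ref{T3} and \ref{T4} around every point and using \eqref{L1bd}, we obtain
\begin{equation}\label{pt}
u\le C+E*|f|,\qquad|\nabla_xu|\le C+|\nabla_xE|*|f|.
\end{equation}
H\"older's inequality for the measure $|f|\,d\zeta$, together with \eqref{L1bd}, gives
$$(E*|f|)^p\le C\,E^p*|f|,\qquad(|\nabla_xE|*|f|)^q\le C\,|\nabla_xE|^q*|f|.$$
The bounds assumed on $f$ now yield the linear inequality $|f|\le C+C\Lambda*|f|$. Iterating it,
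$$|f|\le C+C\,\Lambda^{*k}*|f|,$$
where $\Lambda^{*k}$ is the convolution of $k$ copies of $\Lambda$. This kernel has compact support, and it is bounded by Young's convolution inequality. So $|f|\le C$ by \eqref{L1bd}, and \eqref{pt} gives $u+|\nabla_xu|\le C$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CS} L. Caffarelli and L. Silvestre, H\"older regularity for generalized master equations with rough kernels, in \emph{Advances in Analysis: The Legacy of Elias M. Stein}, Princeton Univ. Press, 2014, 63--83.

\bibitem{CGL} W. Chen, Y. Guo and C. Li, Interior regularity for fully fractional evolution equations and a priori estimates on unbounded domains, arXiv:2502.07530.

\bibitem{CC} A. C\'ordoba and D. C\'ordoba, A pointwise estimate for fractionary derivatives with applications to partial differential equations, \emph{Proc. Natl. Acad. Sci. USA} 100 (2003), 15316--15317.

\bibitem{DKP} A. Di Castro, T. Kuusi and G. Palatucci, Nonlocal Harnack inequalities, \emph{J. Funct. Anal.} 267 (2014), 1807--1836.

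\bibitem{GOX} Y. Guo, Y. Ouyang and J. Xie, An optimal Liouville theorem for the fully fractional heat equation, arXiv:2611.26767.

\bibitem{GSX} Y. Guo, Q. Shen and J. Xie, Pointwise regularity of solutions for fully fractional parabolic equations, arXiv:2603.07511.

\bibitem{Ho} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, 2nd ed., Springer, 1990.

\bibitem{MP} E. Mitidieri and S. I. Pohozaev, A priori estimates and blow-up of solutions to nonlinear partial differential equations and inequalities, \emph{Proc. Steklov Inst. Math.} 234 (2001).

\bibitem{QS} P. Quittner and Ph. Souplet, \emph{Superlinear Parabolic Problems}, 2nd ed., Birkh\"auser, 2019.

\bibitem{R} M. Riesz, Int\'egrales de Riemann--Liouville et potentiels, \emph{Acta Sci. Math. (Szeged)} 9 (1938), 1--42.

\bibitem{Si} L. Silvestre, Regularity of the obstacle problem for a fractional power of the Laplace operator, \emph{Comm. Pure Appl. Math.} 60 (2007), 67--112.

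\bibitem{ST} P. R. Stinga and J. L. Torrea, Regularity theory and extension problem for fractional nonlocal parabolic equations and the master equation, \emph{SIAM J. Math. Anal.} 49 (2017), 3893--3924.

\end{thebibliography}

\end{document}
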